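\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\aff}{\mathrm{aff}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand*{\cV}{\mathcal{V}}
\newcommand*{\be}{\mathbf{e}}
\newcommand*{\bh}{\mathbf{h}}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\Hom}{Hom}
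\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}

\title[Sharp stability on alcoves]{Sharp stability for morphisms of Braden-MacPherson sheaves on alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G05, 17B10, 05E10}

\begin{document}
\begin{abstract}
We determine which open sets of alcoves detect all morphisms of a given degree between two indecomposable Braden-MacPherson sheaves.
The answer holds in every residue characteristic.
For an irreducible root system it is exact for special alcoves in one coroot lattice coset, and exact up to an explicit additive constant in general.
We also construct the sheaves of special alcoves from Verma modules over the integers, and describe their morphisms by an integral form of an enveloping algebra.
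\end{abstract}

\maketitle

\section{Introduction}
Braden and MacPherson \cite{BM} showed that the local equivariant intersection cohomology of a suitable variety with a torus action can be computed by a recursion on its moment graph.
Over a local coefficient ring the same recursion gives the stalks of parity sheaves \cite{FW}.
Fiebig related the sheaves that it produces to projective objects in deformed category $\cO$ and to Soergel bimodules \cite{Fie1,Fie2}.

The graph considered here has as its vertices the alcoves of an affine Weyl group, with Lusztig's generic order \cite{Lus}.
Lanini \cite{Lan} studied it in characteristic zero, and Abe \cite{Abe} in mixed characteristic $(0,p)$.
Each alcove has infinitely many alcoves below it, so a morphism of sheaves has infinitely many components.
Abe's stability theorem \cite[Theorem~4.1]{Abe} says that morphisms of a fixed degree between indecomposable Braden-MacPherson sheaves can be computed on any sufficiently large open set which is bounded below.
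It assumes that $p$ is odd and not a torsion prime, and its proof goes through the $p$-canonical basis and the tilting character formula of \cite{RW}.
The open set comes from estimates which are linear in the length of the alcove, with unspecified constants.

We strengthen this theorem in two directions.

First, we remove the hypotheses on $p$ and make the open set explicit, uniformly in the coefficients.
We also prove a matching lower bound.

Second, we compute the morphisms themselves for special alcoves.
These are the basic case, since every indecomposable sheaf is a summand of one obtained from a special alcove by wall-crossing.

To state the results, let $\Phi$ be a finite root system, $Q^\vee\subset P^\vee$ its coroot and coweight lattices, and $\cA$ the set of alcoves, with length function $\ell$.
For $\lambda\in P^\vee$, the special alcove $A_\lambda^+$ is the largest alcove with vertex $\lambda$.
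Let $\gamma$ be the highest coroot (the sum of the highest coroots of the components, if $\Phi$ is reducible), and let $c$ be the sum of the heights of the positive roots.
The coefficient ring $\Bbbk$ is any Noetherian local domain of characteristic zero, for example $\Z_2$ or a field.
Edges may be labeled by affine roots or by affine coroots, in a polynomial ring $S$ over $\Bbbk$.
The setting of \cite{Abe} is included (Remark~\ref{rem:compare}).

Let $\cB_A$ be the indecomposable Braden-MacPherson sheaf whose support has largest element $A$, normalized by $\cB_A^A=S(\ell(A))$.
We write $\Hom^n$ for morphisms of degree $n$.
A subset $O\subset\cA$ is open if it is closed under going up, and we consider the restriction map
\[
\res_O^n\colon \Hom^n(\cB_A,\cB_{A'})\to\Hom^n(\cB_A|_O,\cB_{A'}|_O).
\]
Both sides vanish unless $n\equiv\ell(A)-\ell(A')\pmod 2$, so we assume this congruence.

\begin{thm}[Theorem~\ref{thm:main}]
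\begin{enumerate}
\item If $O$ contains $A-\lfloor (n+3c)/2\rfloor\gamma$, then $\res_O^n$ is an isomorphism.
\item Let $\Phi$ be irreducible and $n$ large. If $\res_O^n$ is an isomorphism, then $O$ contains $A-\lfloor (n-4c)/2\rfloor\gamma$.
\item Let $\Phi$ be irreducible, $A=A_\lambda^+$ and $A'=A_\mu^+$ with $\lambda-\mu\in Q^\vee$, and suppose that $\Hom^n(\cB_A,\cB_{A'})\ne0$.
Then $\res_O^n$ is an isomorphism if and only if $O$ contains $A-(n/2)\gamma$.
\end{enumerate}
\end{thm}

Moreover, the direct sum $\Hom^\bullet(\cB_A,\cB_{A'})$ over all degrees is a free $S$-module of infinite rank, and no proper open subset works in all degrees at once.

The proof rests on an explicit model for $\cB_{A_\lambda^+}$.
Let $\mathfrak g$ be the semisimple Lie algebra with root system $\Phi^\vee$.
When $\Phi$ is irreducible and the labels are affine roots, let $\cU\subset U(\mathfrak g)[\hbar]$ be the ring generated by $\hbar$, $\hbar e_\alpha$, $\hbar h_\alpha$ and the divided powers $f_\alpha^k/k!$.
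The general definition is in Section~\ref{sec:verma}.
The ring $\cU$ has a Cartan part $\cU^0$, a negative part $\cU^-$, and universal lowest weight Verma modules $\Delta(\nu)$ for $\nu\in P^\vee$.

\begin{thm}[Theorems~\ref{thm:construction} and~\ref{thm:hom}]
The duals of the weight spaces $\Delta(\nu)_\lambda$, glued along Verma's homomorphisms, form an indecomposable Braden-MacPherson sheaf $\cE_\lambda$ on $\lambda+Q^\vee$, whose pull-back to $\cA$ is $\cB_{A_\lambda^+}$.
For $\lambda-\mu\in Q^\vee$, the action of $\cU$ induces isomorphisms
\[
\cU_{\lambda-\mu}\otimes_{\cU^0}S\xrightarrow{\sim}\Hom^\bullet(\cE_\lambda,\cE_\mu),\qquad
\cU^-_{\lambda-\mu}\otimes_\Z\Bbbk\xrightarrow{\sim}\Hom^0(\cB_{A_\lambda^+},\cB_{A_\mu^+}).
\]
\end{thm}

We also give an explicit $S$-basis of $\Hom^\bullet(\cB_{A_\lambda^+},\cB_{A_\mu^+})$.
In particular, the stalks of $\cB_{A_\lambda^+}$ are given by the $q$-analogue of Kostant's partition function in every residue characteristic.
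For fields of characteristic zero this follows from \cite{Lan}, and \cite[\S4.2]{Abe} proves the corresponding upper bound for the primes allowed there.
Achar, Dhillon and Riche obtained similar formulas in good characteristic for the Gaitsgory sheaf and for Drinfeld's compactifications \cite{ADR1,ADR2}.
We make no claim about those geometric objects in bad characteristic.

Several ideas in the construction come from earlier work.
Extracting moment graph sheaves from deformed Verma modules is due to Fiebig \cite{Fie1}.
Verma modules and Whittaker functionals describe equivariant cohomology of affine Grassmannians and Zastava spaces with complex coefficients in \cite{BF,Bra,GR}.
The ring $\cU$ is a classical analogue of the hybrid quantum group, whose deformed category $\cO$ was studied by Situ \cite{Sit}.
The reduction to special alcoves, and the comparison of degrees in stalks and costalks, follow \cite[\S4]{Abe}.
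What allows us to treat all primes is Proposition~\ref{prop:key}, which holds over $\Z$ and is deduced from the density of two orbits.

\section{Moment graphs of alcoves}

\subsection{Notation}
Let $\Bbbk$ be a Noetherian local domain, $Y$ a nonzero free $\Bbbk$-module of finite rank, and $S$ its symmetric algebra, with $Y$ in degree $2$.
Let $S_+$ be the ideal generated by $Y$.
Shifts are given by $M(n)^i=M^{i+n}$.
Graded free modules are of finite rank unless stated otherwise, and $\grk\bigoplus_iS(n_i)=\sum_iv^{n_i}$.
A bar denotes the substitution $v\mapsto v^{-1}$.
By the graded Nakayama lemma, finitely generated graded $S$-modules have projective covers, and summands of graded free modules are graded free.

\subsection{Moment graphs and sheaves}\label{subsec:general}
The facts on sheaves in this subsection are variants of results in \cite[\S6]{FW} and \cite[\S2.2]{Abe}.
We give proofs because our hypotheses differ.

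A moment graph is a countable poset $\cV$ with a set of edges.
Each edge $E$ joins two comparable vertices $x<y$, which we write as $E\colon x\to y$, and has a nonzero label $\beta_E\in Y$.
A sheaf $\cF$ consists of graded $S$-modules $\cF^x$, graded $S/\beta_E$-modules $\cF^E$, and maps $\cF^x\to\cF^E$ of degree zero for the endpoints $x$ of $E$.
For $X\subset\cV$, a section over $X$ is a family in $\prod_{x\in X}\cF^x$ which is compatible along the edges inside $X$.
Let $\Gamma(X,\cF)$ be the span of the homogeneous sections.
The costalk at $x$ is
\[
\cF^{[x]}=\Ker\Bigl(\cF^x\to\prod_{E\colon x\to y}\cF^E\Bigr).
\]

\begin{defn}
We call $\cF$ a Braden-MacPherson sheaf, or a BM sheaf, if the following hold.
\begin{enumerate}
\item[(BM1)] All stalks $\cF^x$ are graded free.
\item[(BM2)] For $E\colon x\to y$, the map $\cF^y\to\cF^E$ identifies $\cF^E$ with $\cF^y/\beta_E\cF^y$.
\item[(BM3)] Every homogeneous section over an open set extends to $\cV$.
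\item[(BM4)] All maps $\Gamma(\cV,\cF)\to\cF^x$ are surjective.
\end{enumerate}
\end{defn}

For the rest of this subsection we assume that $\cV$ is \emph{upper finite}, that is, every set $\{y\mid y\ge x\}$ is finite.
The vertices can then be listed so that all initial segments are open, and we use such a list for descending inductions.
Put $\cV_{\le x}=\{y\mid y\le x\}$, and let $U_x$ be the open set $\{y\mid y\not<x\}$.

\begin{lem}\label{lem:flabby}
Condition (BM3) holds if and only if, for each $x$, every homogeneous element of $\cF^{[x]}$ is the value at $x$ of a homogeneous global section supported in $\cV_{\le x}$.
\end{lem}
\begin{proof}
An element of $\cF^{[x]}$, extended by zero, is a section over $U_x$.
This gives one implication.
Conversely, let $\tau$ be a homogeneous section over an open set, listed as $x_1,x_2,\dots$ with open initial segments.
If $\tau$ vanishes at $x_1,\dots,x_{i-1}$, then its value at $x_i$ lies in $\cF^{[x_i]}$.
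After subtracting a global section supported in $\cV_{\le x_i}$, it vanishes at $x_1,\dots,x_i$.
The sum of all the sections subtracted in this way is finite at each vertex, and extends the original $\tau$.
\end{proof}

For sheaves $\cF,\cG$ we define the set of \emph{critical vertices} in degree $n$ by
\[
\Cr_n(\cF,\cG)=\{x\in\cV\mid\Hom^n(\cF^x,\cG^{[x]})\ne0\}.
\]

\begin{lem}\label{lem:hom}
Let $\cF,\cG$ be BM sheaves and $O$ an open set.
\begin{enumerate}
\item The restriction $\Hom^n(\cF,\cG)\to\Hom^n(\cF|_O,\cG|_O)$ is surjective.
\item It is injective if and only if $\Cr_n(\cF,\cG)\subset O$.
\item Assume that all $\cG^{[x]}$ are graded free and all $\Cr_n(\cF,\cG)$ are finite.
For each $x$ there are homogeneous morphisms $\varphi_{x,i}\colon\cF\to\cG$, vanishing outside $\cV_{\le x}$, whose components at $x$ form a basis of $\Hom^\bullet(\cF^x,\cG^{[x]})$.
Any such family $(\varphi_{x,i})_{x,i}$ is an $S$-basis of $\Hom^\bullet(\cF,\cG)$.
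\end{enumerate}
\end{lem}
\begin{proof}
(1) It suffices to extend a morphism $\varphi$ from $O$ to an open set $O\cup\{x\}$.
On an edge $x\to y$ the extension is determined by (BM2).
For each element $m$ of a homogeneous basis of $\cF^x$, choose a homogeneous global section $\sigma$ with value $m$ at $x$.
Extend $\varphi(\sigma|_O)$ to a global section of $\cG$, and let $\varphi^x(m)$ be its value at $x$.
This is compatible with all edges $x\to y$.

(2) If $\varphi\ne0$ and $x$ is maximal with $\varphi^x\ne0$, then $\varphi^x$ has image in $\cG^{[x]}$, so $x$ is critical.
Conversely, an element of $\Hom^n(\cF^x,\cG^{[x]})$, extended by zero, is a morphism over $U_x$.
By (1) it extends to a global morphism vanishing outside $\cV_{\le x}$.
If $x\notin O$, this morphism vanishes on $O$.

(3) Existence was just shown.
Linear independence follows by looking at a maximal $x$ occurring in a relation.
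Successive subtraction, as in Lemma~\ref{lem:flabby}, writes a morphism of degree $n$ as a locally finite sum $\sum g_{x,i}\varphi_{x,i}$ of terms of degree $n$.
Only critical $x$ can occur, so the sum is finite.
\end{proof}

The sheaf $\cB(x)$ is defined by descending induction.
Put $\cB(x)^x=S$ and $\cB(x)^y=0$ for $y\not\le x$, and define edge modules by (BM2).
For $y<x$, let $\cB(x)^y$ be a projective cover of the image of
\[
\Gamma(\{z\mid z>y\},\cB(x))\to\bigoplus_{E\colon y\to z}\cB(x)^E.
\]

\begin{prop}\label{prop:classification}
The sheaf $\cB(x)$ is an indecomposable BM sheaf concentrated in even degrees.
Let $\cF$ be a BM sheaf, $x$ a maximal element of $\supp\cF$, and $S(n)$ a summand of $\cF^x$.
\begin{enumerate}
\item $\cB(x)(n)$ is a summand of $\cF$.
\item If $\cF^x\simeq S(n)$ and $\cF^{[y]}\subset S_+\cF^y$ for all $y\ne x$, then $\cF\simeq\cB(x)(n)$.
\end{enumerate}
\end{prop}
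\begin{proof}
By construction, sections extend one vertex at a time, and every element of $\cB(x)^y$ comes from a section over $\{z\mid z\ge y\}$.
This gives (BM3) and (BM4), and evenness follows by induction.
An endomorphism which is invertible at $x$ is invertible everywhere, by descending induction and the property of projective covers.
Hence $\cB(x)$ is indecomposable.

The inclusion and projection $S(n)\to\cF^x\to S(n)$ define morphisms over $U_x$.
Extend them by Lemma~\ref{lem:hom}.
Their composite is an automorphism of $\cB(x)(n)$, which proves (1).
In (2), let $\cF'$ be a complement.
If $y$ were maximal in $\supp\cF'$, then $y\ne x$, and $\cF^{[y]}$ would contain the nonzero summand $\cF'^y$ of $\cF^y$.
This is impossible.
\end{proof}

\begin{lem}\label{lem:refine}
Let $\preceq$ be an upper finite order on $\cV$ which refines $\le$.
The two orders have the same BM sheaves.
\end{lem}
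\begin{proof}
The orientation of the edges is the same, so only (BM3) is at issue.
Sets open for $\preceq$ are open for $\le$, which gives one implication.
Let $\cF$ be a BM sheaf for $\preceq$, and let $m\in\cF^{[x]}$ be homogeneous.
The sheaf $\cB(x)$, formed with $\le$, is a BM sheaf for $\preceq$.
The map $1\mapsto m$ is a homogeneous morphism $\cB(x)\to\cF$ over $\{y\mid y\not\prec x\}$, and it extends to $\cV$ by Lemma~\ref{lem:hom} for $\preceq$.
Apply it to a global section of $\cB(x)$ with value $1$ at $x$.
We get a section supported in $\cV_{\le x}$ with value $m$ at $x$, and Lemma~\ref{lem:flabby} applies.
\end{proof}

We will identify costalks by means of determinants.

\begin{lem}\label{lem:cramer}
Let $M$ be a free $S$-module of rank $k$, let $\beta_1,\dots,\beta_l$ be pairwise non-associate prime elements of $S$, and let $K$ be the intersection of the kernels of surjections $M\to(S/\beta_i)^{k_i}$.
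If $m_1,\dots,m_k\in K$ have determinant $\pm\prod_i\beta_i^{k_i}$, then they form a basis of $K$.
\end{lem}
\begin{proof}
The quotient of $M$ by any $k$ elements of $K$ surjects onto $(S/\beta_i)^{k_i}$.
Comparing zeroth Fitting ideals shows that their determinant is divisible by each $\beta_i^{k_i}$, hence by the product.
By Cramer's rule, every element of $K$ has coordinates in $S$ with respect to $m_1,\dots,m_k$.
\end{proof}

\subsection{Roots and labels}
Let $\Phi$ be a nonempty reduced finite root system, with positive roots $\Phi^+$, simple roots $\alpha_i$ and irreducible components $\Phi_j$.
Let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots.
Put
\[
N=|\Phi^+|,\qquad c=\sum_{\alpha\in\Phi^+}\langle\alpha,\rho^\vee\rangle\ge N.
\]
Let $\gamma$ be the sum of the highest elements of the systems $\Phi_j^\vee$.
Then $\gamma-\alpha^\vee$ is a sum of positive coroots for every $\alpha\in\Phi^+$.
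For $a\in\Z_{\ge0}^{\Phi^+}$ and $\eta\in Q^\vee$ put
\[
|a|=\sum_\alpha a_\alpha,\qquad\wt(a)=\sum_\alpha a_\alpha\alpha^\vee,\qquad\cP_q(\eta)=\sum_{\wt(a)=\eta}q^{|a|},\qquad\cP=\cP_1.
\]

For $\alpha\in\Phi^+$ and $n\in\Z$, let $H_{\alpha,n}\subset P^\vee\otimes\R$ be the zero set of $\langle\alpha,\cdot\rangle+n$.
Its positive side is the one where this function is positive.
The word hyperplane always refers to one of these.
The reflections $s_H$ generate $W_\aff$.

We fix one of the following two choices of integers $d_\alpha$.
\begin{enumerate}
\item[(R)] $d_\alpha=1$ for all $\alpha$.
\item[(C)] $d_\alpha=(\alpha^\vee,\alpha^\vee)/2$, for the invariant form in which the shortest coroots of each component have square length $2$.
\end{enumerate}
Let $R$ be the polynomial ring over $\Z$ in variables $t_i$ and $\hbar_j$ of degree $2$, indexed by the simple roots and by the components.
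For a positive root $\alpha\in\Phi_j$ write $d_\alpha\alpha=\sum_in_id_{\alpha_i}\alpha_i$.
The $n_i$ are the coordinates of $\alpha$ in case (R) and of $\alpha^\vee$ in case (C), so they are coprime integers.
Put
\[
t_\alpha=\sum_in_it_i,\qquad\hbar_\alpha=d_\alpha\hbar_j,\qquad\beta_{H_{\alpha,n}}=t_\alpha+n\hbar_\alpha.
\]
The elements $\pm\beta_H$ are the affine real roots in case (R), and the affine real coroots in case (C).

Finally we fix a graded ring homomorphism $R\to S$ with the following property.
\begin{enumerate}
\item[(GKM)] The image of each $\beta_H$ is part of a basis of $Y$, and the images for two distinct hyperplanes are linearly independent.
\end{enumerate}
Thus the $\beta_H$ become pairwise non-associate prime elements of $S$.
The condition forces $\Bbbk$ to have characteristic zero, and for every such $\Bbbk$ it is satisfied by $S=\Bbbk\otimes R$.

\subsection{Moment graphs}
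Let $\cO\subset P^\vee\otimes\R$ be an orbit of $W_\aff$.
Whenever $y\in\cO$ lies strictly on the negative side of $H$, we draw an edge $y\to s_Hy$ with label $\beta_H$.
We give $\cO$ the order generated by the edges.

The orbit of the barycenter of an alcove gives the moment graph $\cA$.
The cosets of $Q^\vee$ in $P^\vee$ are also orbits.
Their order is the dominance order, and their edges are
\begin{equation}\label{eq:edges}
\nu\to\nu+k\alpha^\vee\quad(\alpha\in\Phi^+,\ k\ge1),\qquad\text{with label }t_\alpha-(\langle\alpha,\nu\rangle+k)\hbar_\alpha.
\end{equation}

We only consider sheaves supported in a set of the form $X=\cO\cap(y-\sum_i\R_{\ge0}\alpha_i^\vee)$, where $y\in P^\vee\otimes\R$.
Such a set is closed and upper finite, and any two lie in a third.
By (BM2), BM sheaves supported in $X$ are the same as BM sheaves on $X$.
Hence Subsection~\ref{subsec:general} applies.

\begin{rem}\label{rem:compare}
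The setting of \cite{Abe} is case (C), with $\Bbbk$ a complete local domain and $Y=(\mathbb X^\vee\otimes\Bbbk)\oplus\Bbbk\oplus\Bbbk$ for a coweight lattice $\mathbb X^\vee$.
The map $R\to S$ is given by $t_\alpha\mapsto(\alpha^\vee,0,0)$ and $\hbar_\alpha\mapsto(0,0,(\alpha^\vee,\alpha^\vee)/2)$, for the form chosen there.
It satisfies (GKM), since $\langle\alpha,\alpha^\vee\rangle=2$ is a unit when $p\ne2$.
Sheaves in \cite{Abe} are defined as right modules over a second copy of $S$, and each stalk is then given a left $S$-action by a twist depending on the alcove.
The two twists on an edge agree modulo its label.
Passing to the left action therefore identifies those sheaves and morphisms with ours, and the recursion defining $\cB(A)$ is the same.
\end{rem}

For a type $s$ of walls, let $As$ be the alcove adjacent to $A$ across its wall of type $s$.
This operation commutes with $W_\aff$.
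Put $\ell(A)=\sum_{\alpha\in\Phi^+}\lfloor\langle\alpha,y\rangle\rfloor$ for $y\in A$.
If $As>A$, then $\ell(As)=\ell(A)+1$.
We set $\cB_A=\cB(A)(\ell(A))$.

For any orbit $\cO$, let $\pi\colon\cA\to\cO$ send $A$ to the unique point of $\cO$ in its closure.
An edge $A\to s_HA$ lies in a fiber if $\pi(A)\in H$.
Otherwise it maps to an edge with the same label and orientation.
In particular, $\pi$ preserves the order.
Let $z(A)$ be the number of hyperplanes through $\pi(A)$ which have $A$ on their negative side, and let $\beta_A$ be the product of their labels.
For $\cO\subset P^\vee$ and $\nu=\pi(A)$ we have
\[
\ell(A_\nu^+)=\langle2\rho,\nu\rangle,\qquad z(A)=\ell(A_\nu^+)-\ell(A)\le N.
\]
In this case a minimal gallery from $A$ to $A_\nu^+$ is increasing, stays in the fiber, and has $z(A)$ steps.

\begin{lem}\label{lem:order}
\begin{enumerate}
\item Translations by $Q^\vee$ preserve the order, and $A-\alpha^\vee<A$ for $\alpha\in\Phi^+$.
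\item We have $As\ge A-\gamma$. Hence $A\ge A_\nu^+-z(A)\gamma$ if $\nu=\pi(A)\in P^\vee$, and for any $A,A'$ we have $A-m\gamma\le A'$ for all large $m$.
\item If $A\le B$, then $\min(A,As)\le\min(B,Bs)$ and $\max(A,As)\le\max(B,Bs)$.
\end{enumerate}
\end{lem}
\begin{proof}
Translations preserve oriented edges.
Choose $n$ with $0<\langle\alpha,\cdot\rangle+n<1$ on $A$, and put $H=H_{\alpha,n}$ and $H'=H_{\alpha,n+1}$.
Then $A>s_HA>s_{H'}s_HA=A-\alpha^\vee\ge A-\gamma$.
This proves (1).
If $As<A$, then $As$ is of the form $s_HA$ above, so $As\ge A-\gamma$ always holds.
The rest of (2) follows by moving along a gallery.
For (3) we may assume that $B=s_HA$ and $B\ne As$.
Then $A$ and $As$ are on the same side of $H$, so $As<Bs$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:schubert}
For each $A\in\cA$ there is a function $\zeta_A\colon\cA\to R$, homogeneous of degree $2z(A)$, with the following properties:
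\begin{itemize}
\item $\zeta_A(B)\equiv\zeta_A(s_HB)\pmod{\beta_H}$ for all $B$ and $H$;
\item $\zeta_A(A)=\beta_A$;
\item $\zeta_A(B)=0$ if $\pi(B)=\pi(A)$ and $B\not\le A$.
\end{itemize}
\end{lem}
\begin{proof}
Let $A_1$ be the alcove in the fiber of $A$ which is on the positive side of all hyperplanes through $\pi(A)$.
Use the walls of $A_1$ as Coxeter generators of $W_\aff$, and write $A=wA_1$.
We use the equivariant Schubert class $\xi^w\colon W_\aff\to R$ of the Kac-Moody root system $\{\pm\beta_H\}$; see \cite{KK} and \cite[Chapter~XI]{Kum}, and \cite{Bil} for a formula showing integrality.
It is homogeneous and satisfies $\xi^w(w')\equiv\xi^w(s_Hw')\pmod{\beta_H}$.
(Divisibility over $\Q$ suffices here, because $\beta_H$ is primitive.)
It vanishes at $w'$ unless $w'\ge w$ in the Bruhat order.
Up to sign, $\xi^w(w)$ is the product of the labels of the hyperplanes separating $A_1$ from $wA_1$, which is $\beta_A$.
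On the stabilizer of $\pi(A)$, the relation $w'\ge w$ implies $w'A_1\le wA_1$.
So we may take $\zeta_A(w'A_1)=\pm\xi^w(w')$.
\end{proof}

By the congruences, sections and morphisms on $\cA$ can be multiplied by $\zeta_A$.
For a sheaf $\cG$ on $\cO$, the pull-back is defined by $(\pi^*\cG)^A=\cG^{\pi(A)}$.
Its module on an edge $E$ is $\cG^{\pi(E)}$ if $\pi(E)$ is an edge, and $\cG^y/\beta_E\cG^y$ if $E$ lies in the fiber over $y$.
We write $B\preceq A$ if $\pi(B)<\pi(A)$, or if $\pi(B)=\pi(A)$ and $B\le A$.
This order refines $\le$, and it is upper finite on the inverse image of an upper finite set.

\begin{prop}\label{prop:pullback}
If $\cG$ is a BM sheaf, then so is $\pi^*\cG$, and $(\pi^*\cG)^{[A]}=\beta_A\cG^{[\pi(A)]}$.
\end{prop}
\begin{proof}
Conditions (BM1) and (BM2) are clear, and (BM4) follows by pulling back sections.
Put $y=\pi(A)$.
The edges going up from $A$ inside the fiber impose divisibility by $\beta_A$.
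The other edges going up from $A$ correspond bijectively to those going up from $y$.
Hence $(\pi^*\cG)^{[A]}=\cG^{[y]}\cap\beta_A\cG^y$.
The hyperplane of an edge $E$ at $y$ does not contain $y$, so $\beta_A$ acts injectively on $\cG^E$ by (GKM).
This gives the formula.

Let $m\in\cG^{[y]}$ be the value of a homogeneous section $\sigma$ supported in $\cO_{\le y}$.
Then $\zeta_A\pi^*\sigma$ has value $\beta_Am$ at $A$, and is supported in $\{B\mid B\preceq A\}$.
Lemmas~\ref{lem:flabby} and~\ref{lem:refine} give (BM3).
\end{proof}

\subsection{Wall-crossing}
The following functor is the one used in \cite{Fie2,Lan,Abe}.
We check that it is available for all our coefficient rings.

\begin{prop}\label{prop:wall}
Let $\cF$ be a BM sheaf on $\cA$ with graded free costalks, and let $s$ be a type of walls.
There is a BM sheaf $\theta_s\cF$ with graded free costalks such that, for each pair $A^-<A^+=A^-s$,
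\begin{align*}
\grk(\theta_s\cF)^{A^\pm}&=v^{-1}\grk\cF^{A^+}+v\grk\cF^{A^-},\\
\grk(\theta_s\cF)^{[A^\pm]}&=v^{\pm1}\bigl(\grk\cF^{[A^+]}+\grk\cF^{[A^-]}\bigr).
\end{align*}
\end{prop}
\begin{proof}
Let $\cO$ be the orbit of an interior point of a face of type $s$, so that the fibers of $\pi$ are the pairs $\{A^+,A^-\}$.
We construct a BM sheaf $\cG$ on $\cO$.
For $y=\pi(A^\pm)$ put $\cG^y=\Gamma(\pi^{-1}(y),\cF)$, and let $\beta=\beta_{A^-}$ be the label of $A^-\to A^+$.
By (BM2) there is an exact sequence
\begin{equation}\label{eq:stalkseq}
0\to\beta\cF^{A^+}\to\cG^y\to\cF^{A^-}\to0,
\end{equation}
so $\cG^y$ is graded free.
The function $\beta-\zeta_{A^-}$ takes the value $\beta$ at $A^+$ and $0$ at $A^-$.
Multiplying global sections by it and using (BM4), we see that $\Gamma(\cA,\cF)\to\cG^y$ is surjective.

Over an edge $E\colon y\to y'$ lie two edges $E_1,E_2$, with the same label and orientation.
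Let $\cG^E$ be the image of $\cG^{y'}$ in $\cF^{E_1}\oplus\cF^{E_2}$.
The image of $\cG^y$ lies in $\cG^E$, because elements of $\cG^y$ extend to global sections.
An element of $\Ker(\cG^{y'}\to\cG^E)$ has both components divisible by $\beta_E$.
The quotient is again a section over $\pi^{-1}(y')$, since $\beta_E$ acts injectively on the module of the edge inside this fiber.
Thus $\cG$ satisfies (BM2).
We have $\Gamma(U,\cG)=\Gamma(\pi^{-1}(U),\cF)$ for all $U$, and $\pi^{-1}$ preserves open sets.
Hence $\cG$ is a BM sheaf.

The costalk $\cG^{[y]}$ consists of the sections of $\cF$ over the open set $\pi^{-1}(\{y'\mid y'\ge y\})$ which vanish outside $\{A^+,A^-\}$.
This set remains open when $A^-$ is removed.
So (BM3) gives an exact sequence
\begin{equation}\label{eq:costalkseq}
0\to\cF^{[A^-]}\to\cG^{[y]}\to\cF^{[A^+]}\to0.
\end{equation}
Put $\theta_s\cF=(\pi^*\cG)(1)$.
The claims follow from \eqref{eq:stalkseq}, \eqref{eq:costalkseq} and Proposition~\ref{prop:pullback}.
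\end{proof}

\section{Verma modules and special alcoves}\label{sec:verma}

\subsection{Definition}
Let $\mathfrak g$ be the split semisimple Lie algebra over $\Q$ with root system $\Phi^\vee$.
Fix a Chevalley system $e_\alpha,f_\alpha,h_\alpha=[e_\alpha,f_\alpha]$ $(\alpha\in\Phi^+)$, where $e_\alpha$ has weight $\alpha^\vee$.
Let $\mathfrak l$ be the $\Z$-span of all $d_\alpha e_\alpha$, $d_\alpha h_\alpha$, $d_\alpha f_\alpha$.

In case (R), $\mathfrak l$ is the Lie algebra of the simply connected Chevalley group.
In case (C), the invariant form with $(e_\alpha,f_\alpha)=1/d_\alpha$ identifies $\mathfrak l$ with the dual of the Lie algebra of the adjoint Chevalley group.
In both cases $\mathfrak l$ is stable under Kostant's $\Z$-form of $U(\mathfrak g)$, and in particular it is a Lie ring.

Let $\cU$ be the subring of $U(\mathfrak g)[(\hbar_j)_j]$ generated by
\[
\hbar_j,\qquad\be_\alpha=\hbar_\alpha e_\alpha,\qquad\bh_\alpha=\hbar_\alpha h_\alpha,\qquad f_\alpha^{(k)}=f_\alpha^k/k!.
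\]
It has a weight decomposition $\cU=\bigoplus_{\eta\in Q^\vee}\cU_\eta$, and a grading in which $\hbar_j$ has degree $2$ and $\mathfrak g$ has degree $0$.
Let $\cU^0$ be the polynomial ring generated by the $\hbar_j$ and $\bh_{\alpha_i}$, and $\cU^-$ the ring generated by the $f_\alpha^{(k)}$.
Fix an ordering of $\Phi^+$, and put $\be^a=\prod\be_\alpha^{a_\alpha}$ and $f^{(b)}=\prod f_\alpha^{(b_\alpha)}$.
By Kostant's theorem the $f^{(b)}$ form a $\Z$-basis of $\cU^-$.

Let $\mathfrak L$ be the $\Z$-span of the $\be_\alpha$, $\bh_\alpha$, $\hbar_\alpha f_\alpha$.
It is a copy of $\mathfrak l$ in which the $j$th component has been multiplied by $\hbar_j$.
Hence $[\mathfrak L,\mathfrak L]\subset\sum_j\hbar_j\mathfrak L$, and for $u\in\mathfrak L$ we have
\begin{equation}\label{eq:leibniz}
f_\alpha^{(k)}u=\sum_{i=0}^ku_if_\alpha^{(k-i)},\qquad u_i=\frac{(\ad f_\alpha)^i}{i!}u\in\mathfrak L.
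\end{equation}

\begin{lem}\label{lem:pbw}
The elements $\be^af^{(b)}$ form a basis of $\cU$ as a right $\cU^0$-module.
\end{lem}
\begin{proof}
The group $\cU^{\ge0}=\sum_a\be^a\cU^0$ is a subring.
By \eqref{eq:leibniz} we have $\cU^-\mathfrak L\subset\mathfrak L\,\cU^-\subset\cU^{\ge0}\cU^-$.
So $\cU^{\ge0}\cU^-$ is stable under right multiplication by all generators, and equals $\cU$.
Also $\cU^0f^{(b)}=f^{(b)}\cU^0$.
Linear independence follows from the PBW theorem.
\end{proof}

For $\nu\in P^\vee$ define an isomorphism $\chi_\nu\colon\cU^0\to R$ by
\[
\hbar_j\mapsto\hbar_j,\qquad\bh_\alpha\mapsto\langle\alpha,\nu+\rho^\vee\rangle\hbar_\alpha-t_\alpha.
\]
Extend it to $\cU^0\cU^-$ by sending $f^{(b)}$ to zero for $b\ne0$, and put $\Delta(\nu)=\cU\otimes_{\cU^0\cU^-}R$.
We place its generator $1_\nu$ in degree $\langle2\rho,\nu\rangle$.
The elements $\be^a1_\nu$ form an $R$-basis.
Those with $\wt(a)=\lambda-\nu$ span a submodule $\Delta(\nu)_\lambda$ of rank $\cP(\lambda-\nu)$, on which $\cU^0$ acts by $\chi_\lambda$.

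Let $R\to K$ be a homomorphism to a field of characteristic zero in which no $\hbar_j$ vanishes.
Then $\Delta(\nu)\otimes_RK$ is the Verma module of $\mathfrak g\otimes K$ with lowest weight $\Lambda$, where $\Lambda(h_\alpha)=\langle\alpha,\nu+\rho^\vee\rangle-t_\alpha/\hbar_\alpha$.
By \eqref{eq:edges}, the label of $E\colon\nu\to\nu+k\alpha^\vee$ is
\begin{equation}\label{eq:label}
\beta_E=-\hbar_\alpha\bigl((\Lambda-\rho^\vee)(h_\alpha)+k\bigr).
\end{equation}
We use two classical theorems, in their lowest weight form \cite[Theorems~4.6 and~5.8]{Hum}.
\begin{itemize}
\item (Verma) If $(\Lambda-\rho^\vee)(h_\alpha)+k=0$ with $k\ge1$, then the Verma module has a nonzero vector of weight $\Lambda+k\alpha^\vee$ killed by all $f_{\alpha'}$.
\item (Shapovalov) On the weight space $\Lambda+\eta$, the contravariant form has determinant
$\prod_{\alpha\in\Phi^+}\prod_{k\ge1}((\Lambda-\rho^\vee)(h_\alpha)+k)^{\cP(\eta-k\alpha^\vee)}$,
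up to a nonzero rational factor, in a rational PBW basis.
\end{itemize}

The Whittaker functional $\psi\colon\Delta(\nu)\to R$ is the $R$-linear map with $\psi(1_\nu)=1$ and
\[
\psi(\be_\alpha m)=\begin{cases}\psi(m)&(\alpha\text{ simple}),\\0&(\text{otherwise}).\end{cases}
\]
It exists because $e_{\alpha_i}\mapsto1/\hbar_{\alpha_i}$ defines a character of the positive nilpotent subalgebra.
For each $b$, define a functional on $\Delta(\nu)_\lambda$ by
\[
\sigma_b(m)=\psi(f^{(b)}m).
\]
It is homogeneous of degree $-\langle2\rho,\lambda-\wt(b)\rangle$, which does not depend on $\nu$.
It vanishes unless $\nu\le\lambda-\wt(b)$.

\subsection{Two dense orbits}
Let $\F$ be an algebraically closed field, with a homomorphism $R\to\F$ killing all $\hbar_j$.
Let $\mathbf G$ be the simply connected group over $\F$ with root system $\Phi^\vee$, and $\mathbf B=\mathbf T\mathbf U$ its negative Borel subgroup.
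The group $\mathbf G$ acts on $\mathfrak l^*=\Hom_\Z(\mathfrak l,\F)$.
Let $\mathfrak v\subset\mathfrak l^*$ be the annihilator of all $d_\alpha h_\alpha$ and $d_\alpha f_\alpha$.
It is the sum of the weight spaces of the negative roots of $\mathbf G$.

Let $y_0\in\mathfrak v$ take the value $1$ on $d_\alpha e_\alpha$ for simple $\alpha$, and the value $0$ for the other $\alpha$.
Let $y_1\in\mathfrak l^*$ vanish on all root vectors and send $d_\alpha h_\alpha$ to $-t_\alpha$.
Both $\mathfrak v$ and $y_1+\mathfrak v$ are stable under $\mathbf B$.

\begin{lem}\label{lem:dense}
\begin{enumerate}
\item The orbit $\mathbf By_0$ is dense in $\mathfrak v$.
\item If no $t_\alpha$ vanishes in $\F$, then $\mathbf Uy_1$ is dense in $y_1+\mathfrak v$.
\end{enumerate}
\end{lem}
In case (C), part (1) is the existence of regular nilpotent elements, proved in bad characteristic by Keny \cite{Ken}.
We deduce both cases from the finiteness of the number of nilpotent orbits.
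\begin{proof}
(1) We may assume that $\Phi$ is irreducible.
First, $\mathfrak v$ meets only finitely many $\mathbf G$-orbits.
In case (C), it consists of nilpotent elements of the Lie algebra of the adjoint group, and there are finitely many nilpotent orbits in every characteristic \cite{HS}, \cite[\S2.8]{Jan}.
The modules $\mathfrak l^*$ in cases (R) and (C) are isomorphic, except in types $B,C,F_4$ in characteristic $2$ and in type $G_2$ in characteristic $3$.
In these types and in case (R), $\mathfrak v$ is the annihilator of a Borel subalgebra, and Xue proved that there are finitely many nilpotent coadjoint orbits \cite{Xue1,Xue2}.

Let $\mathfrak v^\circ\subset\mathfrak v$ be the $\mathbf B$-stable open set on which all $d_{\alpha_i}e_{\alpha_i}$ are nonzero.
Suppose that $y$ and $gy$ lie in $\mathfrak v^\circ$, with $g\in\mathbf B\dot w\mathbf B$.
Then $\dot w$ maps some element of $\mathfrak v^\circ$ into $\mathfrak v$.
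So $w$ sends all negative simple roots to negative roots, and $w=1$.
Hence $\mathbf B$ has finitely many orbits on $\mathfrak v^\circ$.

These orbits correspond bijectively to the $\mathbf U$-orbits on the affine subspace where all $d_{\alpha_i}e_{\alpha_i}$ equal $1$.
Orbits of a unipotent group on an affine variety are closed, and this subspace is irreducible.
So there is only one orbit, and $\mathfrak v^\circ=\mathbf By_0$.

(2) Up to sign, the differential of the orbit map at the identity has matrix $y_1([d_{\alpha'}e_{\alpha'},f_\alpha])$.
This matrix is diagonal with entries $-t_\alpha$, hence invertible.
\end{proof}

The elements of $\mathfrak L$ commute on $\Delta(\nu)\otimes_R\F$.
Moreover, $\hbar_\alpha f_\alpha$ acts by zero and $\bh_\alpha$ acts by $-t_\alpha$.
Sending $\be_\alpha$ to the linear function $d_\alpha e_\alpha$ therefore gives an isomorphism
\begin{equation}\label{eq:functions}
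\Delta(\nu)\otimes_R\F\simeq\F[y_1+\mathfrak v].
\end{equation}
By \eqref{eq:leibniz}, it matches the action of $\cU^-$ with the natural action of the distribution algebra of $\mathbf U$.
Since $\mathbf U$ is connected, a function $m$ and a point $y$ satisfy
\begin{equation}\label{eq:vanish}
(f^{(b)}m)(y)=0\text{ for all }b\quad\Longrightarrow\quad m|_{\mathbf Uy}=0.
\end{equation}

\begin{prop}\label{prop:key}
Let $\nu\le\lambda$.
\begin{enumerate}
\item The functionals $\sigma_b$ generate $\Hom_R(\Delta(\nu)_\lambda,R)$.
\item The square matrix $(\sigma_b(\be^a1_\nu))$, with $\wt(a)=\wt(b)=\lambda-\nu$, has determinant
\[
D=\pm\prod_{E\colon\nu\to\nu'}\beta_E^{\cP(\lambda-\nu')}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) The quotient by the $\sigma_b$ is a finitely generated graded $R$-module.
By the graded Nakayama lemma, it suffices to prove that it vanishes after base change to $\F=\overline{\F}_p$, for each prime $p$, with all $t_i$ and $\hbar_j$ sent to zero.
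In this situation $y_1=0$, and under \eqref{eq:functions} the functional $\psi$ is evaluation at $y_0$.
Let $m\in\Delta(\nu)_\lambda\otimes\F$ be killed by all $\sigma_b$.
By \eqref{eq:vanish}, $m$ vanishes on $\mathbf Uy_0$.
As $m$ is an eigenvector of $\mathbf T$, it vanishes on $\mathbf By_0$.
Hence $m=0$ by Lemma~\ref{lem:dense}(1).
So the $\sigma_b$ span the dual space.

(2) For the indices in question, $f^{(b)}\be^a1_\nu=\sigma_b(\be^a1_\nu)1_\nu$.
Shapovalov's formula and \eqref{eq:label} show that $D$ is the stated product times $q\prod_j\hbar_j^{k_j}$, for some $q\in\Q^\times$ and $k_j\in\Z$.
The $\beta_E$ are prime elements of the factorial ring $R$, not associated to any $\hbar_j$ or to any rational prime.
Since $D\in R$, we get $q\in\Z$ and $k_j\ge0$.

Fix a prime $p$.
Let $\F$ be an algebraic closure of the rational function field over $\F_p$ in the $t_i$, and send all $\hbar_j$ to zero.
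No $t_\alpha$ vanishes in $\F$, because its coefficients are coprime.
For $m\in\Delta(\nu)_\lambda\otimes\F$, the value $(f^{(b)}m)(y_1)$ equals $\sigma_b(m)$ if $\wt(b)=\lambda-\nu$, and is zero otherwise.
By \eqref{eq:vanish} and Lemma~\ref{lem:dense}(2), these values vanish simultaneously only for $m=0$.
Thus $D\ne0$ in $\F$, so $p\nmid q$ and all $k_j$ are zero.
As $p$ was arbitrary, $q=\pm1$.
\end{proof}

\subsection{The sheaves of special alcoves}
We first normalize Verma's homomorphisms and show that they are integral.

\begin{lem}\label{lem:verma}
Let $E\colon\nu\to\nu'$ be an edge, and put $\bar R=R/\beta_E$.
There is a homomorphism of $(\cU,\bar R)$-bimodules
\[
j_E\colon\Delta(\nu')\otimes_R\bar R\to\Delta(\nu)\otimes_R\bar R
\]
which preserves degrees and weights and satisfies $\psi\circ j_E=\psi$.
On each weight space, its transpose is surjective.
\end{lem}
\begin{proof}
The ring $\bar R$ is a polynomial ring over $\Z$ in which no $\hbar_j$ vanishes.
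Let $K$ be its field of fractions.
By \eqref{eq:label} and Verma's theorem, there is a nonzero $m\in\Delta(\nu)_{\nu'}\otimes K$ with $f^{(b)}m=0$ for all $b\ne0$.

By Proposition~\ref{prop:key}(1), the map $(\sigma_b)_b\colon\Delta(\nu)_{\nu'}\to\bigoplus_bR$ is a split injection.
The only possibly nonzero coordinate of the image of $m$ is $\sigma_0(m)=\psi(m)$.
So $\psi(m)\ne0$, and we may rescale to get $\psi(m)=1$.
Applying a retraction shows that $m\in\Delta(\nu)_{\nu'}\otimes\bar R$.
Since the $\sigma_b$ are homogeneous and jointly injective, $m$ is homogeneous of degree $\langle2\rho,\nu'\rangle$.

Define $j_E$ by $1_{\nu'}\mapsto m$.
The defining property of $\psi$ gives $\psi\circ j_E=\psi$, and hence $\sigma_b\circ j_E=\sigma_b$ for all $b$.
The last claim now follows from Proposition~\ref{prop:key}(1) for $\nu'$.
\end{proof}

For $\lambda\in P^\vee$, define a sheaf $\cE_\lambda$ on $\lambda+Q^\vee$ by
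\[
\cE_\lambda^\nu=\Hom_R(\Delta(\nu)_\lambda,S),\qquad\cE_\lambda^E=\Hom_R(\Delta(\nu')_\lambda,S/\beta_E)\quad(E\colon\nu\to\nu').
\]
The map $\cE_\lambda^{\nu'}\to\cE_\lambda^E$ is reduction modulo $\beta_E$.
The map $\cE_\lambda^\nu\to\cE_\lambda^E$ is reduction followed by the transpose of $j_E$.
Below, $\pi$ denotes the map $\cA\to\lambda+Q^\vee$.

\begin{thm}\label{thm:construction}
The sheaf $\cE_\lambda$ is an indecomposable BM sheaf.
Its costalk at $\nu$ has as a basis the $\sigma_b$ with $\wt(b)=\lambda-\nu$.
Moreover, $\cB_{A_\lambda^+}\simeq\pi^*\cE_\lambda$.
\end{thm}
\begin{proof}
Conditions (BM1) and (BM2) hold by definition.
Since $\sigma_b\circ j_E=\sigma_b$, the functionals $\sigma_b$ for varying $\nu$ form a homogeneous global section.
It is supported on the vertices $\nu\le\lambda-\wt(b)$.
Proposition~\ref{prop:key}(1) gives (BM4).

If $\wt(b)=\lambda-\nu$, this section vanishes at all vertices above $\nu$, so its value at $\nu$ lies in $\cE_\lambda^{[\nu]}$.
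For $E\colon\nu\to\nu'$, the map $\cE_\lambda^\nu\to\cE_\lambda^E$ is a surjection onto a free $S/\beta_E$-module of rank $\cP(\lambda-\nu')$, by Lemma~\ref{lem:verma}.
By (GKM), Proposition~\ref{prop:key}(2) and Lemma~\ref{lem:cramer}, these $\sigma_b$ form a basis of $\cE_\lambda^{[\nu]}$.
Lemma~\ref{lem:flabby} now gives (BM3).

For $\wt(a)=\wt(b)=\lambda-\nu$, the element $\sigma_b(\be^a1_\nu)$ has degree $2|a|$.
Hence $\cE_\lambda^{[\nu]}\subset S_+\cE_\lambda^\nu$ for $\nu\ne\lambda$.
Since $\cE_\lambda^\lambda=S(\langle2\rho,\lambda\rangle)$, Proposition~\ref{prop:classification}(2) shows that $\cE_\lambda$ is indecomposable.

By Proposition~\ref{prop:pullback}, $\pi^*\cE_\lambda$ is a BM sheaf with costalks $\beta_B\cE_\lambda^{[\pi(B)]}$.
These lie in $S_+(\pi^*\cE_\lambda)^B$ unless $B=A_\lambda^+$.
The alcove $A_\lambda^+$ is maximal in the support, and the stalk there is $S(\ell(A_\lambda^+))$.
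Another application of Proposition~\ref{prop:classification}(2) finishes the proof.
\end{proof}

For a BM sheaf $\cF$ on $\cA$ with graded free costalks, put
\[
\st_B(\cF)=v^{-\ell(B)}\grk\cF^B,\qquad\co_B(\cF)=\overline{v^{-\ell(B)}\grk\cF^{[B]}}.
\]

\begin{cor}\label{cor:ranks}
Let $B\in\cA$ and $\nu=\pi(B)\in\lambda+Q^\vee$. Then
\[
\st_B(\cB_{A_\lambda^+})=v^{z(B)}\cP_{v^2}(\lambda-\nu),\qquad\co_B(\cB_{A_\lambda^+})=v^{z(B)}\cP(\lambda-\nu).
\]
\end{cor}
\begin{proof}
The stalk has the basis dual to the $\be^a1_\nu$, in degrees $-\langle2\rho,\nu\rangle-2|a|$.
The costalk has the basis $\beta_B\sigma_b$, in degree $2z(B)-\langle2\rho,\nu\rangle$.
Finally, $\ell(B)=\langle2\rho,\nu\rangle-z(B)$.
\end{proof}

\subsection{Homomorphisms}
Let $\lambda-\mu\in Q^\vee$.
An element $u\in\cU_{\lambda-\mu}$ gives maps $\Delta(\nu)_\mu\to\Delta(\nu)_\lambda$ which commute with all $j_E$.
Their transposes form a morphism $u^*\colon\cE_\lambda\to\cE_\mu$ of the same degree as $u$.
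We have $(uu')^*=u'^*\circ u^*$, and $(uh)^*=\chi_\mu(h)u^*$ for $h\in\cU^0$.

\begin{thm}\label{thm:hom}
\begin{enumerate}
\item The map $u\mapsto u^*$ induces an isomorphism
\[
\cU_{\lambda-\mu}\otimes_{\cU^0,\chi_\mu}S\xrightarrow{\sim}\Hom^\bullet(\cE_\lambda,\cE_\mu).
\]
\item The morphisms $\zeta_B\,\pi^*\bigl((\be^af^{(b)})^*\bigr)$, indexed by the triples $(B,a,b)$ with $\pi(B)=\lambda-\wt(a)=\mu-\wt(b)$, form an $S$-basis of $\Hom^\bullet(\cB_{A_\lambda^+},\cB_{A_\mu^+})$.
The morphism with index $(B,a,b)$ has degree $2z(B)+2|a|$.
\item We have $\Hom^0(\cB_{A_\lambda^+},\cB_{A_\mu^+})\simeq\cU^-_{\lambda-\mu}\otimes_\Z\Bbbk$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\nu=\lambda-\wt(a)=\mu-\wt(b)$.
The element $\be^af^{(b)}$ kills $\Delta(\nu')_\mu$ unless $\nu'\le\nu$.
At $\nu$, its transpose is
\[
\phi\mapsto\phi(\be^a1_\nu)\,\sigma_b.
\]
By Theorem~\ref{thm:construction}, for fixed $\nu$ these maps form a basis of $\Hom^\bullet(\cE_\lambda^\nu,\cE_\mu^{[\nu]})$.
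Their degrees are $2|a|$, so each $\Cr_n(\cE_\lambda,\cE_\mu)$ is finite.
Now (1) follows from Lemmas~\ref{lem:hom}(3) and~\ref{lem:pbw}.

The morphism with index $(B,a,b)$ vanishes outside $\{B'\mid B'\preceq B\}$, and its component at $B$ is $\beta_B$ times the map above.
So (2) follows in the same way from Proposition~\ref{prop:pullback} and Lemma~\ref{lem:hom}(3), applied to the order $\preceq$.
In degree zero we must have $a=0$ and $B=A_\lambda^+$, in which case $\zeta_B=1$.
This gives (3).
\end{proof}

\section{Stability of homomorphisms}
By Proposition~\ref{prop:classification}, each indecomposable BM sheaf on $\cA$ is a shift of some $\cB_A$.
The following result therefore covers all pairs of indecomposable sheaves.
Since $\cB(A)$ is even, only degrees $n\equiv\ell(A)-\ell(A')\pmod2$ need to be considered.

\begin{thm}\label{thm:main}
Let $A,A'\in\cA$, let $n\equiv\ell(A)-\ell(A')\pmod2$, and let $O\subset\cA$ be open.
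The map
\[
\res_O^n\colon\Hom^n(\cB_A,\cB_{A'})\to\Hom^n(\cB_A|_O,\cB_{A'}|_O)
\]
is surjective, and the following hold.
\begin{enumerate}
\item If $A-\lfloor(n+3c)/2\rfloor\gamma\in O$, then $\res_O^n$ is an isomorphism.
\item Let $\Phi$ be irreducible and put $m=\lfloor(n-4c)/2\rfloor$.
Assume that $m\ge0$ and $A-m\gamma\le A'$, as is the case for all large $n$.
If $\res_O^n$ is an isomorphism, then $A-m\gamma\in O$.
\item Let $\Phi$ be irreducible, $A=A_\lambda^+$ and $A'=A_\mu^+$ with $\lambda-\mu\in Q^\vee$, and put $m=n/2$.
Then $\Hom^n(\cB_A,\cB_{A'})\ne0$ if and only if $m\ge0$ and $\lambda-m\gamma\le\mu$.
In this case $\res_O^n$ is an isomorphism if and only if $A-m\gamma\in O$.
\item The $S$-module $\Hom^\bullet(\cB_A,\cB_{A'})$ is free of infinite rank, and each of its graded pieces is a free $\Bbbk$-module of finite rank.
Restriction to $O$ is injective in all degrees only if $O=\cA$.
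\end{enumerate}
\end{thm}

We deduce the theorem from three estimates.

\begin{lem}\label{lem:estimates}
For every $A\in\cA$, the costalks of $\cB_A$ are graded free, and the following hold.
\begin{enumerate}
\item If $v^j$ occurs in $\st_B(\cB_A)$, then $B\ge A-m\gamma$ for some integer $m$ with $2m\le j+2c$.
\item If $v^j$ occurs in $\co_B(\cB_A)$, then $|j|\le c$.
\item Let $\Phi$ be irreducible and $m\ge0$.
There are $B\le A-m\gamma$ and $j\le2m+3c$ such that $v^j$ occurs in $\st_B(\cB_A)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:estimates}]
Put $\Cr_n=\Cr_n(\cB_A,\cB_{A'})$.
By Lemma~\ref{lem:hom}, $\res_O^n$ is surjective, and it is injective exactly when $\Cr_n\subset O$.
The degrees of a basis of $\Hom^\bullet(\cB_A^B,\cB_{A'}^{[B]})$ are the exponents in $\st_B(\cB_A)\co_B(\cB_{A'})$, and they all have the parity of $n$.
Therefore $B\in\Cr_n$ if and only if there are $j,j'$ such that
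\begin{equation}\label{eq:critical}
v^j\text{ occurs in }\st_B(\cB_A),\qquad v^{j'}\text{ occurs in }\co_B(\cB_{A'}),\qquad j+j'\le n.
\end{equation}

We also note that $\cB_A^{[B]}\ne0$ whenever $B\le A$.
Indeed, for an edge $E\colon B\to B'$ in a BM sheaf $\cF$, conditions (BM2) and (BM4) show that $\cF^B\to\cF^E=\cF^{B'}/\beta_E\cF^{B'}$ is surjective.
Following a chain of edges down from $A$, we get $\cB_A^B\ne0$.
The costalk contains the multiple of this stalk by a finite product of labels.

(1) Let $B\in\Cr_n$.
In \eqref{eq:critical} we have $j\le n+c$ by Lemma~\ref{lem:estimates}(2).
By Lemma~\ref{lem:estimates}(1), $B\ge A-m\gamma$ with $2m\le n+3c$.
Hence $B\ge A-\lfloor(n+3c)/2\rfloor\gamma$, and so $B\in O$.

(2) The assumption holds for large $n$ by Lemma~\ref{lem:order}(2).
Take $B$ and $j$ as in Lemma~\ref{lem:estimates}(3).
Since $B\le A'$, some $v^{j'}$ occurs in $\co_B(\cB_{A'})$, and $j'\le c$.
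Then $j+j'\le2m+4c\le n$, so $B\in\Cr_n\subset O$.
As $O$ is open, it contains $A-m\gamma$.

(3) Let $\nu=\pi(B)\in\lambda+Q^\vee$.
By Corollary~\ref{cor:ranks}, $B\in\Cr_n$ if and only if $\nu\le\mu$ and $\lambda-\nu=\wt(a)$ for some $a$ with $|a|+z(B)\le m$.
These conditions imply $m\ge0$ and $\lambda-m\gamma\le\nu\le\mu$.
By Lemma~\ref{lem:order} they also imply
\[
B\ge A_\nu^+-z(B)\gamma\ge A_\lambda^+-m\gamma.
\]
Conversely, if $m\ge0$ and $\lambda-m\gamma\le\mu$, then $B=A_\lambda^+-m\gamma$ satisfies the conditions, because $\gamma$ is a coroot.
Thus $\Cr_n$ has least element $A-m\gamma$ in this case, and is empty otherwise.
Taking $O=\emptyset$ in Lemma~\ref{lem:hom}(2) shows that $\Hom^n(\cB_A,\cB_{A'})=0$ exactly when $\Cr_n$ is empty.

(4) By the proof of (1), each $\Cr_n$ lies in a finite interval of $\cA$.
Lemma~\ref{lem:hom}(3) gives a homogeneous $S$-basis whose degrees have generating series
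\[
\sum_{B\in\cA}\st_B(\cB_A)\co_B(\cB_{A'}).
\]
Only finitely many basis elements lie below any given degree, so the graded pieces are free of finite rank.
Every common lower bound $B$ of $A$ and $A'$ contributes a nonzero term, and hence is critical in some degree.
By Lemma~\ref{lem:order}(2), each alcove lies above infinitely many such $B$.
This proves the remaining claims.
\end{proof}

\subsection{Graded ranks and wall-crossing}
Let $\cF$ be a BM sheaf with graded free costalks, and let $B^-<B^+=B^-s$.
Proposition~\ref{prop:wall} gives
\begin{equation}\label{eq:recursion}
\begin{aligned}
\st_{B^+}(\theta_s\cF)&=v^{-1}\st_{B^+}(\cF)+\st_{B^-}(\cF),\\
\st_{B^-}(\theta_s\cF)&=\st_{B^+}(\cF)+v\st_{B^-}(\cF),
\end{aligned}
\end{equation}
and the same two formulas with $\co$ in place of $\st$.

\begin{lem}\label{lem:summand}
If $\cB_A$ has graded free costalks and $As>A$, then $\cB_{As}$ is a summand of $\theta_s\cB_A$.
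In particular it has graded free costalks, and its polynomials $\st_B$ and $\co_B$ are bounded coefficientwise by those of $\theta_s\cB_A$.
\end{lem}
\begin{proof}
If $B$ is in the support of $\theta_s\cB_A$, then $B\le A$ or $Bs\le A$.
Hence $B\le As$ by Lemma~\ref{lem:order}(3).
By \eqref{eq:recursion} we have $\st_{As}(\theta_s\cB_A)=1$.
Now apply Proposition~\ref{prop:classification}(1).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:estimates} (1) and (2)}
Choose $\lambda\in P^\vee$ such that $0<\langle\alpha_i,y-\lambda\rangle<1$ for all $i$ and all $y\in A$.
Then $0<\langle\alpha,y-\lambda\rangle<\langle\alpha,\rho^\vee\rangle$ for $\alpha\in\Phi^+$.
A minimal gallery $A_\lambda^+=A_0,A_1,\dots,A_l=A$ therefore crosses each hyperplane that it meets from the negative to the positive side.
So it is increasing, and
\[
l=\sum_{\alpha\in\Phi^+}\lfloor\langle\alpha,y-\lambda\rangle\rfloor\le c-N.
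\]
The costalks of all $\cB_{A_i}$ are graded free, by Theorem~\ref{thm:construction}, Proposition~\ref{prop:pullback} and Lemma~\ref{lem:summand}.
We prove the following two statements by induction on $i$.
\begin{enumerate}
\item[(a)] If $v^j$ occurs in $\st_B(\cB_{A_i})$, then $B\ge A_i-m\gamma$ for some $m$ with $2m\le j+N+2i$.
\item[(b)] If $v^j$ occurs in $\co_B(\cB_{A_i})$, then $-i\le j\le N+i$.
\end{enumerate}
For $i=l$ they imply (1) and (2).

Let $i=0$.
Statement (b) is immediate from Corollary~\ref{cor:ranks}.
In (a) we have $j=z(B)+2|a|$ with $\wt(a)=\lambda-\pi(B)$.
By Lemma~\ref{lem:order} we may take $m=z(B)+|a|$, and then $2m=j+z(B)\le j+N$.

Let $i>0$ and $A_i=A_{i-1}s$.
By Lemma~\ref{lem:summand} it is enough to treat $\theta_s\cB_{A_{i-1}}$.
The recursion \eqref{eq:recursion} changes exponents by at most one, which gives (b).

For (a), take a term $v^j$ of $\st_B(\cB_{A_{i-1}})$, with $B\ge A_{i-1}-m\gamma$ and $2m\le j+N+2(i-1)$.
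Let $B^+$ and $B^-$ be the larger and the smaller of $B$ and $Bs$.
By \eqref{eq:recursion}, this term contributes an exponent at least $j-1$ at $B^+$, and an exponent at least $j$ at $B^-$.
Lemma~\ref{lem:order}(2) and (3) give
\[
B^+\ge A_i-m\gamma,\qquad B^-\ge A_{i-1}-m\gamma\ge A_i-(m+1)\gamma.
\]
In both cases the quantity $2m-j$ increases by at most $2$.
This proves (a).
\qed

\subsection{Proof of Lemma~\ref{lem:estimates} (3)}
We use the map $\pi\colon\cA\to Q^\vee$.
Put $\mu=\pi(A)$, $z=z(A)$ and $k=m+z$.
Choose an increasing gallery $A=A_0,A_1,\dots,A_z=A_\mu^+$ in the fiber over $\mu$, with $A_i=A_{i-1}s_i$.
Since $\pi$ is $W_\aff$-equivariant, each $s_i$ preserves every fiber of $\pi$.

As $\gamma$ is a coroot, Corollary~\ref{cor:ranks} shows that $v^{2k}$ occurs in the polynomial $\st$ of $\cB_{A_z}$ at the alcove $A_\mu^+-k\gamma$.
Suppose that $v^j$ occurs in $\st_B(\cB_{A_i})$, where $i>0$.
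By Lemma~\ref{lem:summand} and \eqref{eq:recursion}, some $v^{j'}$ with $j'\le j+1$ occurs in $\st_B(\cB_{A_{i-1}})$ or in $\st_{Bs_i}(\cB_{A_{i-1}})$.
After $z$ steps we obtain an alcove $B$ with $\pi(B)=\mu-k\gamma$, and a term $v^j$ of $\st_B(\cB_A)$ with
\[
j\le2k+z=2m+3z\le2m+3c.
\]
Finally, Lemma~\ref{lem:order}(2) gives $B\le A_\mu^+-k\gamma\le A+z\gamma-k\gamma=A-m\gamma$.
\qed

\end{document}
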